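\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\title{Every affine gerbe obstructs the descent of a Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
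\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\maketitle

\begin{abstract}
A Lie algebra that is isomorphic to all its Galois conjugates need not be defined over the ground field, and the obstruction is a gerbe. We prove that, over an arbitrary field, every affine gerbe is the obstruction attached to a $2$-step nilpotent Lie algebra. We deduce a characterization of the perfect fields over which descent always holds, obstructions in every cohomological degree, and a Lie algebra defined over all completions of $\Q$, over a quadratic field and over a cubic field, but not over $\Q$. In addition, we realize every gerbe of finite type, affine or not, in the moduli stack of polarized smooth projective varieties. This solves a problem of Bragg and Lieblich.
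\end{abstract}

\section{Introduction}

This paper deals with the following question: in which ways can a Lie algebra fail to be defined over its field of moduli?

Let $K$ be a field with algebraic closure $\overline K$, and let $\g$ be a finite-dimensional Lie algebra over $\overline K$ that is isomorphic to all its conjugates under $\Aut(\overline K/K)$. For an extension $L/K$, an \emph{$L$-form} of $\g$ is a Lie algebra over $L$ that becomes isomorphic to $\g$ over $\overline L$. If there is one, we say that $\g$ is \emph{defined over $L$}. One would like to know when $\g$ is defined over $K$, and what prevents it otherwise.

The same problem arises for the objects of any moduli stack. They form a gerbe over their field of moduli, the residual gerbe, and the fields of definition are the fields over which this gerbe has a point (see \cite{BV}, section 3, and \cite{BL}, Appendix A). Describing all possible obstructions therefore amounts to describing all residual gerbes.

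Bragg and Lieblich \cite{BL} proved that every Deligne--Mumford gerbe is a residual gerbe of the stack of curves. In section 1.2 of that paper, they ask for natural moduli stacks containing all gerbes with affine inertia, or even all algebraic gerbes. For neutral gerbes, this is a question about automorphism groups. Every linear algebraic group is the automorphism group of a smooth projective variety (Florence \cite{Fl23}), and every connected algebraic group is the identity component of one (Brion--Schr\"oer \cite{BS}).

Much less was known for Lie algebras. Der\'e \cite{Der} conjectured that a complex Lie algebra isomorphic to its conjugate has a real form. Demarche \cite{Dem} disproved this, by showing that in characteristic zero the classes of quaternion algebras obstruct the descent of $2$-step nilpotent Lie algebras of dimension $10$. He also showed that the obstruction for a generic $2$-step nilpotent Lie algebra is a Brauer class. Borovoi, de Graaf and Guralnick \cite{BGG} then gave an explicit counterexample.

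Our main result gives the complete list of obstructions. All gerbes in this paper are quasi-separated algebraic stacks of finite type, and a gerbe is \emph{affine} if its automorphism group schemes are affine. They need not be smooth or connected.

\begin{theorem}\label{thm lie}
Let $K$ be any field and $\cG$ an affine gerbe over $K$. There exists a $2$-step nilpotent Lie algebra $\g$ over $\overline K$, isomorphic to all its conjugates, such that for every extension $L/K$ the isomorphism classes of $L$-forms of $\g$ are in natural bijection with the isomorphism classes in $\cG(L)$.
\end{theorem}

The following consequences are proved in section \ref{sec obs}.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item[(a)] A perfect field $K$ has cohomological dimension at most $1$ if and only if every Lie algebra over $\overline K$ that is isomorphic to all its conjugates is defined over $K$.
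\item[(b)] Let $q$ be a non-degenerate quadratic form of dimension at least $3$ over a field $K$ of characteristic not $2$. Some Lie algebra over $\overline K$, isomorphic to all its conjugates, is defined over exactly those extensions of $K$ over which $q$ is isotropic.
\item[(c)] Some Lie algebra over $\overline \Q$, isomorphic to all its conjugates, is defined over $\R$, over every $\Q_p$, over $\Q(i)$ and over $\Q(\sqrt[3]{7})$, but not over $\Q$.
\end{enumerate}
In each case the relevant examples can be taken $2$-step nilpotent.
\end{corollary}

Theorem \ref{thm lie} comes from a statement about stacks. Fix a field $K_0$. As in \cite{Dem}, $2$-step nilpotent Lie algebras are parametrized by the $K_0$-stacks
\[
\cX:=\bigsqcup_{n,k}\,[\Gr(k,\Lambda^2K_0^n)/\GL_n]
\quad\text{and}\quad
\overline\cX:=\bigsqcup_{n,k}\,[\Gr(k,\Lambda^2K_0^n)/\PGL_n] .
\]
An object of $\cX$ is a vector bundle $V$ with a subbundle $F\subset\Lambda^2V$, and the associated Lie algebra is $V\oplus(\Lambda^2V/F)$.

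Let $\cG$ be a gerbe over a finitely generated extension $K$ of $K_0$, possibly $K_0$ itself. We say that a $K_0$-stack $\cM$ \emph{contains} $\cG$ if there is a fully faithful $K_0$-morphism $\cG\to\cM$. Then $\cG$ is the residual gerbe of a point of $\cM$ with residue field $K$. A \emph{central $\Gm$} in $\cG$ is a central embedding of $\Gm$ in its inertia. By a \emph{polarization} of a variety we mean an ample numerical class, that is, an ample section of $\Pic/\Pic^\tau$.

\begin{theorem}\label{thm murphy}
Let $\cG$ be a gerbe over a finitely generated extension $K$ of $K_0$.
\begin{enumerate}
\item[(i)] The stack $\overline\cX$ contains $\cG$ if and only if $\cG$ is affine. The stack $\cX$ contains $\cG$ if and only if $\cG$ is affine and admits a central $\Gm$.
\item[(ii)] If $\cG$ is affine, the stack of smooth projective geometrically rational varieties contains $\cG$.
\item[(iii)] In all cases, the stack of polarized smooth projective varieties contains $\cG$.
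\end{enumerate}
\end{theorem}

This answers both parts of the question of Bragg and Lieblich. For $\cG=BG$, part (iii) says that every group scheme $G$ of finite type over a field is the automorphism group scheme of a polarized smooth projective variety. The polarization cannot be dropped: Lombardo and Maffei \cite{LM} showed that an abelian variety with infinitely many group automorphisms is not the automorphism group of a smooth projective complex variety.

\begin{remark}
Several ideas are borrowed from the realization of groups. Heineken and Liebeck \cite{HL} used graphs to prescribe the automorphisms of nilpotent groups of class $2$. Bryant and Groves \cite{BG} realized linear algebraic groups on nilpotent Lie algebras of unbounded class. Gordeev and Popov \cite{GP} and Milne \cite{Mil20} encoded Chevalley's theorem in the product of an algebra. Blow-ups of projective space are used in \cite{Fl23}, and induction from a subgroup in \cite{LM}. The principle that equivariant constructions should be carried out over a gerbe is that of \cite{BL}. The difficulty in Theorem \ref{thm lie} is that the Lie algebra has to be rigidified in class $2$, as a scheme and over any field, using only bundles on which the central $\Gm$ acts with weight one. Such bundles need not contain any line. We make no attempt to minimize dimensions.
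\end{remark}

\section{Main result}\label{sec main}

We prove Theorem \ref{thm murphy}(i) in two steps. We first describe a gerbe by tensors of a single type, and then encode these tensors in a subspace of an exterior square.

A gerbe $\cG$ over $K$ is smooth over $K$, so it has an object $x$ over a finite separable extension $K'$. We write $\pi:\cG_{K'}\to\cG$ for the projection, which is finite \'etale. Vector bundles on $\cG_{K'}=B\Aut(x)$ are representations of $\Aut(x)$. For a bundle $E$ on $\cG$ we denote its fiber at $x$ by $E_x$.

A \emph{system} over a scheme $T$ is a vector bundle $U$ of rank at least $3$, together with endomorphisms $t_1,\dots,t_r$ of $U\otimes U$ (with $r\geq1$) that are non-zero in every fiber. Systems form a stack over $K_0$.

\begin{proposition}\label{prop system}
Let $\cG$ be an affine gerbe over $K$ with a central $\Gm$. There is a system $(U,t_1,\dots,t_r)$ on $\cG$, with $U$ of weight one, such that the resulting $K_0$-morphism from $\cG$ to the stack of systems is fully faithful.
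\end{proposition}

\begin{proof}
Let $H:=\Aut(x)$. Since $\cO(H)\to\cO(\Gm)$ is surjective, the regular representation of $H$ contains a non-zero finite-dimensional representation $E'$ of weight one. Let $E''\neq0$ be a faithful representation of $H/\Gm$. Then $E'\oplus(E'\otimes E'')$ is a faithful representation of $H$, of weight one. Let $E$ be its direct image under $\pi$. This is a bundle of weight one and rank at least $2$. As $E_x$ surjects onto $E'\oplus(E'\otimes E'')$, the group $H$ is a closed subgroup scheme of $\GL(E_x)$, and it contains the scalars.

Put $P:=E\otimes E^\vee$. By Chevalley's theorem (\cite{Mil17}, Theorem 4.27), $H/\Gm$ is the scheme-theoretic stabilizer of a subspace in a representation of $\PGL(E_x)$. This representation is a subquotient of a sum of tensor powers of the faithful self-dual representation $P_x$ (\cite{Mil17}, Theorem 4.14), and $P_x$ contains the trivial representation. Taking a preimage, we see that $H$ is the stabilizer in $\GL(E_x)$ of a subspace $S'\subset(P_x^{\otimes d})^{m'}$, for some $d,m'\geq1$.

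View $S'$ as a bundle on $\cG_{K'}$ and set
\[
S:=\pi_*S'\subset (P^{\otimes d})^{m},\qquad m:=m'[K':K].
\]
The counit $\pi^*\pi_*\to\mathrm{id}$ gives a map $(P_x^{\otimes d})^m\to(P_x^{\otimes d})^{m'}$ sending $S_x$ onto $S'$. It is induced by the multiplication $K'\otimes_KK'\to K'$, so it is $\GL(E_x)$-equivariant. Hence $H$ is also the stabilizer of $S_x$.

Now define bundles of weight one
\[
E_i:=E\otimes P^{\otimes i}\ \ (0\leq i\leq d),\qquad E_{d+1}:=E\otimes S,\qquad U:=E_0\oplus\dots\oplus E_{d+1}.
\]
Choose finitely many non-zero generators $\lambda$ of the field $K$ over $K_0$. The list $t_1,\dots,t_r$ consists of the endomorphisms $\lambda\cdot\mathrm{id}$ and of a basis of the finite-dimensional $K$-vector space $\End_\cG(U\otimes U)$.

Consider two objects of $\cG$ over a $K_0$-scheme $T$. If their systems are isomorphic, the two morphisms $T\to\Spec K$ agree on the generators $\lambda$, so they are equal. Both objects are then fppf locally isomorphic to the same pullback of $x$. It therefore suffices to prove the following: if $R$ is a $K'$-algebra and $g\in\GL(U_x)(R)$ is such that $g\otimes g$ commutes with $\End_\cG(U\otimes U)$, then $g$ comes from $H(R)$.

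For $f\in\End_\cG(U)$, the map $g\otimes g$ commutes with $f\otimes\mathrm{id}$, so $g$ commutes with $f$. In particular $g=g_0\oplus\dots\oplus g_{d+1}$, with $g_i$ acting on $E_i$. For $0\leq i<d$, consider the morphism
\[
\mu_i:E_0\otimes E_{i+1}=E\otimes E_i\otimes P\longrightarrow E_0\otimes E_i,\qquad v\otimes\xi\otimes f\longmapsto f(v)\otimes\xi .
\]
Extended by zero, it is an endomorphism of $U\otimes U$, so that
\[
\mu_i\circ(g_0\otimes g_{i+1})=(g_0\otimes g_i)\circ\mu_i .
\]
Since $\mu_i$ identifies $E_{i+1}$ with $\Hom(E_0,E_0\otimes E_i)$, this relation determines $g_{i+1}$ from $g_0$ and $g_i$. As $\mu_i$ is $\GL(E_x)$-equivariant, induction shows that $g_i$ is the natural action of $g_0$ on $E_i$ for all $i\leq d$.

Finally, $g$ commutes with the $m$ components of the inclusion $E_{d+1}\subset E_d^m$. So the natural action of $g_0$ preserves $E\otimes S$ and induces $g_{d+1}$ on it. Hence $g_0$ stabilizes $S_x$. This means that $g_0\in H(R)$, and $g$ is the action of $g_0$ on $U_x$.
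\end{proof}

The second step uses a graph. Given $r\geq1$, set
\[
N:=12r+5,\qquad I:=\{4,8,\dots,12r-4\}\cup\{12r+1\}\subset\Z/N .
\]
Let $\Delta$ be the graph with vertex set $\Z/N$ whose edges are the $N$ \emph{sides} $(i,i+1)$ and the $3r$ \emph{chords} $(a-1,a+1)$, for $a\in I$. The chords are pairwise disjoint. We name them $e_j,e'_j,e''_j$, for $1\leq j\leq r$, and we also fix two disjoint sides $e_0,e'_0$.

\begin{lemma}\label{lem graph}
The unoriented graph $\Delta$ has no cycle of length $4$ and no non-trivial automorphism.
\end{lemma}

\begin{proof}
A cycle either is a triangle $\{a-1,a,a+1\}$ with $a\in I$, or goes once around $\Z/N$. In the second case its length is at least $N-3r>4$.

The elements of $I$ are the vertices of degree $2$ that lie on a triangle. So an automorphism preserves $I$, the chords and the sides, and it is a dihedral symmetry of $\Z/N$. The successive gaps between elements of $I$ are $4,\dots,4,5,8$, with at least one $4$. No non-trivial dihedral symmetry preserves this cyclic sequence.
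\end{proof}

Let $(U,t_1,\dots,t_r)$ be a system. Put $V:=\bigoplus_{i\in\Z/N}V_i$, where each $V_i$ is a copy of $U$. Then $\Lambda^2V$ is the direct sum of the $\Lambda^2V_i$ and of one summand $V_i\otimes V_l$ for each pair of distinct vertices. For an edge $e=(i,l)$ and $w\in U\otimes U$, let $w_e$ denote the copy of $w$ in $V_i\otimes V_l$. Define subbundles of $\Lambda^2V$ by
\[
F_0:=\Big\{\sum_{i\in\Z/N}w_{(i,i+1)}\Big\},\qquad
F_j:=\big\{w_{e_j}+w_{e'_j}+t_j(w)_{e''_j}\big\}\quad(1\leq j\leq r),
\]
where $w$ runs over $U\otimes U$, and
\begin{equation}\label{def F}
F:=\bigoplus_{i\in\Z/N}\Lambda^2V_i\ \oplus\ \bigoplus_{j=0}^rF_j .
\end{equation}
The $F_j$-component of an element $\omega\in F$ is determined by a parameter $w^{(j)}\in U\otimes U$. This parameter is the component of $\omega$ along each of the two disjoint edges $e_j$ and $e'_j$.

\begin{lemma}\label{lem planes}
Consider a system over a local ring $R$. Let $v,v'\in V$ be part of a basis, with $v\wedge v'\in F$. Then $v$ and $v'$ belong to one and the same summand $V_i$.
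\end{lemma}

\begin{proof}
Put $\omega:=v\wedge v'$. Assume first that $R$ is a field. For linear forms $\xi_1,\dots,\xi_4$ on $V$, we have the Pl\"ucker relation
\begin{equation}\label{plucker}
\omega(\xi_1,\xi_2)\,\omega(\xi_3,\xi_4)-\omega(\xi_1,\xi_3)\,\omega(\xi_2,\xi_4)+\omega(\xi_1,\xi_4)\,\omega(\xi_2,\xi_3)=0 .
\end{equation}
Suppose that $w^{(j)}\neq0$ for some $j$. We can then choose $\xi_1,\xi_2$ on the summands indexed by the ends of $e_j$, and $\xi_3,\xi_4$ on those indexed by the ends of $e'_j$, so that the first term of \eqref{plucker} is non-zero. One of the other two terms is non-zero as well. Since $\omega$ has no component between non-adjacent distinct vertices, this produces a cycle of length $4$ in $\Delta$, contradicting Lemma \ref{lem graph}.

Therefore $\omega\in\bigoplus\Lambda^2V_i$. If $\omega$ had non-zero components in $\Lambda^2V_i$ and $\Lambda^2V_l$ with $i\neq l$, we could choose $\xi_1,\xi_2\in V_i^\vee$ and $\xi_3,\xi_4\in V_l^\vee$ so that only the first term of \eqref{plucker} is non-zero. So $\omega$ lies in a single $\Lambda^2V_i$, and $v,v'\in V_i$.

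In general, let $i$ be the index given by the residue field. The components $v_i,v'_i$ are part of a basis of $V_i$. Let $J$ be the ideal generated by the coordinates of the components $v_l,v'_l$ for $l\neq i$. It is a finitely generated proper ideal.

The component of $\omega$ along an edge that avoids $i$ has coordinates in $J^2$. For each $j$, one of the edges $e_j,e'_j$ avoids $i$, so all the $w^{(j)}$ have coordinates in $J^2$. Hence, for $l\neq i$, the component
\[
v_i\otimes v'_l-v'_i\otimes v_l\in V_i\otimes V_l
\]
of $\omega$ has coordinates in $J^2$, and so do $v_l$ and $v'_l$. Thus $J=J^2$, and $J=0$ by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{prop encode}
For fixed $r$, the construction $(U,t_1,\dots,t_r)\mapsto(V,F)$ is a fully faithful morphism from the stack of systems to $\cX$.
\end{proposition}

\begin{proof}
We mark the objects attached to a second system by $\sharp$. Let $g:V\to V^\sharp$ be an isomorphism such that $\Lambda^2g$ maps $F$ onto $F^\sharp$. We must show that $g$ acts on all summands by one isomorphism $U\to U^\sharp$, and that this is an isomorphism of systems. We may work over a local ring.

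Let $b_1,\dots,b_u$ be a basis of $V_i$. Each $b_1\wedge b_s$ lies in $F$. By Lemma \ref{lem planes}, $g(b_1)$ and $g(b_s)$ lie in a common summand of $V^\sharp$, which is determined by $g(b_1)$. Hence $g(V_i)\subset V^\sharp_{\sigma(i)}$ for some index $\sigma(i)$. Since $g$ is bijective, $\sigma$ is a permutation and these inclusions are equalities.

The $t_j$ are non-zero over the residue field. So two distinct vertices $i,l$ are adjacent exactly when the projection of $F$ to $V_i\otimes V_l$ is non-zero over that field, and similarly for $F^\sharp$. Thus $\sigma$ is an automorphism of $\Delta$, and $\sigma=\mathrm{id}$ by Lemma \ref{lem graph}. We can write $g=\bigoplus g_i$, with isomorphisms $g_i:U\to U^\sharp$.

Each $F_j$ is the intersection of $F$ with the sum of the summands indexed by the edges that occur in its definition. Therefore $\Lambda^2g$ maps $F_j$ onto $F_j^\sharp$. For $j=0$, this says that $g_i\otimes g_{i+1}$ does not depend on $i$. The equality $g_i\otimes g_{i+1}=g_{i+1}\otimes g_{i+2}$ gives
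\[
(g_i^{-1}g_{i+1})\otimes\mathrm{id}=\mathrm{id}\otimes(g_{i+2}^{-1}g_{i+1}),
\]
so both sides are the same scalar, and $g_{i+2}=g_i$. Since $N$ is odd, all the $g_i$ equal $g_0$. For $j\geq1$, the condition on $F_j$ now reads $(g_0\otimes g_0)\,t_j=t_j^\sharp\,(g_0\otimes g_0)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm murphy}(i)]
The automorphism groups in $\cX$ and $\overline\cX$ are affine, and those in $\cX$ contain the scalars. So the conditions are necessary. If $\cG$ is affine and has a central $\Gm$, Propositions \ref{prop system} and \ref{prop encode} give a fully faithful morphism $\cG\to\cX$ that sends this $\Gm$ to the scalars.

For an arbitrary affine gerbe $\cG$, apply this to $\cG\times B\Gm$, and restrict to $\cG$ by means of the trivial line bundle. We obtain a pair $(V,F)$ on $\cG$ such that, for any two objects $y,z$ of $\cG$ over a $K_0$-scheme,
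\begin{equation}\label{isom}
\Isom\big((V_y,F_y),(V_z,F_z)\big)=\Isom(y,z)\times\Gm ,
\end{equation}
where $\Gm$ acts by scalars. The isomorphism sheaves in $\overline\cX$ are the quotients of those in $\cX$ by the scalars. Hence $\cG\to\overline\cX$ is fully faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm lie}]
Take $K_0=K$, and let $\cG\times B\Gm\to\cX$ be the fully faithful morphism above. Let $\g$ be the Lie algebra attached to an object of $\cG(\overline K)$. All objects of $\cG(\overline K)$ are isomorphic, so $\g$ is isomorphic to its conjugates.

Over any field $L$, a $2$-step nilpotent Lie algebra $\mathfrak h$ is determined up to isomorphism by the pair
\[
\big(\mathfrak h^{\mathrm{ab}},\ \ker(\Lambda^2\mathfrak h^{\mathrm{ab}}\to[\mathfrak h,\mathfrak h])\big),
\]
as one sees by choosing a linear section of $\mathfrak h\to\mathfrak h^{\mathrm{ab}}$ (see \cite{Dem}, section 2). So the $L$-forms of $\g$ correspond to those objects of $\cX(L)$ that come from $\cG\times B\Gm$ over $\overline L$, and hence over a finite extension of $L$. By full faithfulness and fppf descent, these are the objects of $(\cG\times B\Gm)(L)$. By Hilbert 90, their isomorphism classes are those of $\cG(L)$.
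\end{proof}

\section{Obstructions to descent to the field of moduli}\label{sec obs}

We now draw the arithmetic consequences of Theorem \ref{thm lie}. Assume first that $K$ is perfect, and let $\g$ be any Lie algebra of dimension $n$ over $\overline K$ that is isomorphic to its conjugates. The orbit of its bracket under $\GL_n(\overline K)$ is Galois-stable and locally closed. It thus defines a homogeneous space $Y$ of $\GL_n$ over $K$, and $\g$ is defined over $L$ if and only if $Y(L)\neq\emptyset$.

Conversely, if $Y$ is a homogeneous space of $\GL_n$, then $[Y/\GL_n]$ is an affine gerbe, which has an $L$-point if and only if $Y$ does. By Theorem \ref{thm lie}, the fields of definition of a Lie algebra can therefore be the splitting fields of any homogeneous space of $\GL_n$, and of nothing else.

\begin{proof}[Proof of Corollary \ref{cor}(a)]
Over a perfect field of cohomological dimension at most $1$, every homogeneous space of a connected linear group has a rational point (Springer's theorem, see \cite{Ser}, III.2.4). This proves one implication.

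If the cohomological dimension is larger than $1$, there is a finite extension $K'/K$ with $\Br(K')\neq0$ (\cite{Ser}, II.3.1). Since $\Br(K')=H^2(K,R_{K'/K}\Gm)$, there is a gerbe over $K$, banded by a torus, with no $K$-point. We apply Theorem \ref{thm lie} to it.
\end{proof}

For the other two statements, we use the following construction. Let $\cB$ be an affine gerbe over $K$, let $M$ be a finite commutative $K$-group, and let $\eta\in H^2(\cB,M)$. The $M$-gerbe over $\cB$ with class $\eta$ is again an affine gerbe over $K$. It has an $L$-point if and only if $b^*\eta=0$ for some $b\in\cB(L)$.

\begin{proof}[Proof of Corollary \ref{cor}(b)]
Write $q=\langle a_1,\dots,a_n\rangle$, and let $L/K$ be an extension. The form $q_L$ is isotropic if and only if $\langle a_1,\dots,a_{n-1}\rangle$ represents $-a_n$ over $L$. An element $c\in L^*$ is represented by $\langle a_1,\dots,a_j\rangle$ if and only if it is represented by $\langle c',a_j\rangle$ for some $c'\in L^*$ represented by $\langle a_1,\dots,a_{j-1}\rangle$. Moreover, $\langle c',a\rangle$ represents $c$ if and only if the quaternion algebra $(c'c,ac)$ splits.

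Put $c_1:=a_1$ and $c_{n-1}:=-a_n$. Then $q_L$ is isotropic if and only if there exist $c_2,\dots,c_{n-2}\in H^1(L,\mu_2)$ such that
\[
(c_{j-1}c_j,\ a_jc_j)=0\ \text{ in } H^2(L,\mu_2)\qquad(2\leq j\leq n-1).
\]
Take for $c_2,\dots,c_{n-2}$ the tautological classes on $\cB:=B\mu_2^{n-3}$. These $n-2$ symbols then define a class $\eta\in H^2(\cB,\mu_2^{n-2})$, and we apply Theorem \ref{thm lie} to the corresponding gerbe.
\end{proof}

\begin{remark}
That quadratic forms are controlled by Galois groups of nilpotency class $2$ goes back to Min\'a\v c and Spira \cite{MS}. By the Milnor conjecture \cite{OVV}, a symbol in $H^d(L,\Z/2)$ vanishes if and only if its Pfister form is isotropic. So for every $d\geq2$ and every symbol $s\in H^d(K,\Z/2)$, there is a Lie algebra that is defined over $L$ exactly when $s_L=0$. The obstruction to descent can thus be a class of any degree $d\geq2$, rather than a Brauer class.
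\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}(c)]
Let $\psi\in H^1(\Q,\Z/3)$ be a cubic character of conductor $9$, and put $\beta:=\psi\cup(7)\in H^2(\Q,\mu_3)$. The class $\beta$ vanishes over $\Q(\sqrt[3]7)$ and over $\Q_2$. It does not vanish over $\Q_7$, since $7\not\equiv\pm1\pmod 9$.

Let $\cB$ be the classifying stack of $(\Z/3\times\mu_3)\rtimes\mu_2$, where $-1$ acts by inversion. An $L$-point of $\cB$ is given by classes
\[
c\in H^1(L,\mu_2),\qquad y\in H^1(L,{}_c(\Z/3)),\qquad z\in H^1(L,{}_c\mu_3),
\]
where the subscript denotes the quadratic twist by $c$. Put $\mathbb E:=\Q(i)\times\Q(\sqrt{-7})$. The class $y\cup z-\beta$ and the image of $(7,-c)$ define an element of $H^2(\cB,\mu_3\times R_{\mathbb E/\Q}\mu_2)$. The corresponding gerbe $\cG$ has an $L$-point if and only if there is a triple $(c,y,z)$ such that
\begin{equation}\label{example}
y\cup z=\beta_L\qquad\text{and}\qquad (7,-c)\ \text{splits over}\ L\otimes_\Q\mathbb E .
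\end{equation}
By Theorem \ref{thm lie}, it suffices to solve \eqref{example} over the fields in the statement, and to show that there is no solution over $\Q$.

The triple $(-1,0,0)$ is a solution over $\Q(\sqrt[3]7)$ and over $\Q_2$. The triple $(1,\psi,7)$ is a solution over $\Q(i)$, over $\R$ and over $\Q_p$ for $p\neq2,7$, because $(7,-1)$ splits over these fields. It is also a solution over $\Q_7$: there $-1$ and $-7$ are not squares, and every quadratic field extension splits every quaternion algebra.

Suppose that $(c,y,z)$ is a solution over $\Q$. The algebra $(7,-c)$ is split by $\Q(\sqrt7)$, $\Q(i)$ and $\Q(\sqrt{-7})$. At each place other than $7$, one of the numbers $7,-1,-7$ is a square. So $(7,-c)$ splits at all these places, and also at $7$ by reciprocity. Since $(7,-1)$ does not split at $7$, the class $c$ is not a square in $\Q_7$.

As $\mu_3\subset\Q_7$, neither ${}_c(\Z/3)$ nor its dual ${}_c\mu_3$ has a non-zero $\Q_7$-point. Local duality and the Euler characteristic formula (\cite{Ser}, II.5) give $H^1(\Q_7,{}_c(\Z/3))=0$. Hence $\beta=y\cup z$ vanishes over $\Q_7$, a contradiction.
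\end{proof}

\begin{remark}
By restriction and corestriction, a class in the cohomology of a Galois module over $\Q$ that vanishes over all fields of definition of this Lie algebra is zero. So no such class accounts for the failure of descent, and no completion does either. Homogeneous spaces with a zero-cycle of degree one and no rational point were first constructed by Florence \cite{Fl04}.
\end{remark}

\section{Residual gerbes of projective varieties}

We finish by deducing parts (ii) and (iii) of Theorem \ref{thm murphy} from the construction of section \ref{sec main}. Varieties are geometrically connected, and families of varieties may be algebraic spaces.

\begin{proof}[Proof of Theorem \ref{thm murphy}(ii)]
Let $(V,F)$ be the pair on $\cG$ given by \eqref{def F} and satisfying \eqref{isom}. Put $F^\flat:=\Lambda^2V_0$ and $W:=\Lambda^2V\oplus F\oplus F^\flat$. In the bundle of lines $\PP(W)$, consider
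\begin{align*}
Z_1&:=\Gr(2,V)\subset\PP(\Lambda^2V), & Z_2&:=\PP(0\oplus F\oplus F^\flat),\\
Z_3&:=\PP\{(w,w,0):w\in F\}, & Z_4&:=\PP\{(w,0,w):w\in F^\flat\}.
\end{align*}
These are pairwise disjoint, and smooth over $\cG$ with connected fibers of positive dimension. The last three are linear of distinct dimensions, and the first is not linear.

Let $u:=\rk U\geq3$. Since $N\geq17$ and $r+1\leq N/2$, we have $\rk F\leq Nu^2$ and $\rk\Lambda^2V\geq8Nu^2$. So if $D$ is the relative dimension of $\PP(W)$ and $d$ the largest relative dimension of a $Z_i$, then $d<2Nu^2$ and
\begin{equation}\label{dims}
D>3d+2 .
\end{equation}

Let $f:X\to\PP(W)$ be the blow-up of $\bigsqcup Z_i$, let $D_i$ be the exceptional divisors, and put $\cL:=f^*\cO(1)$. Then $X\to\cG$ is smooth and projective, with geometrically rational fibers. Let $y,z$ be objects of $\cG$ over a $K_0$-scheme, and let $\varphi:X_y\to X_z$ be an isomorphism. We must show that $\varphi$ comes from a unique isomorphism $y\to z$. We may work over a local ring $R$.

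Assume first that $R$ is an algebraically closed field. The fibers of $D_i\to Z_i$ are projective spaces of dimension at least $D-d-1$. The degree of $\varphi^*\cL$ on the lines in these fibers depends only on $i$. Suppose that it is non-zero. Then $f\circ\varphi$ is finite on each fiber. By \eqref{dims}, the images of two distinct fibers meet in dimension at least $D-2d-2>d$, so they meet outside the center of the blow-up. This is absurd, since the two fibers are disjoint.

Hence $\varphi^*\cL$ has degree zero on all such lines, and it is a power of $\cL$. The same applies to $\varphi^{-1}$, so $\varphi^*\cL\cong\cL$. Thus $\varphi$ is induced by a linear isomorphism, which must preserve the center of the blow-up. It then preserves each $Z_i$, so that $\varphi(D_i)=D_i$.

Now let $R$ be any local ring. The closed fiber of $X_y$ has $H^1(\cO)=0$, so a line bundle on $X_y$ is determined by its restriction to that fiber. Therefore $\varphi^*\cL\cong\cL$ and $\varphi^*\cO(D_i)\cong\cO(D_i)$. Since $H^0(X_y,\cL)=W_y^\vee$, the map $\varphi$ is induced by a linear isomorphism $g:W_y\to W_z$. Since $H^0(X_y,\cO(D_i))=R$, we have $\varphi(D_i)=D_i$ as subschemes. As $Z_i$ is the schematic image of $D_i$, the map $g$ preserves each $Z_i$.

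The conditions on $Z_1$ and $Z_2$ show that $g=g_1\oplus g_2$, with $g_1$ acting on $\Lambda^2V$ and $g_2$ on $F\oplus F^\flat$. The automorphism group scheme of $\Gr(2,V)$ is $\PGL(V)$, because $\rk V>4$ (see \cite{Dmz}). So after rescaling $g$, we have $g_1=\Lambda^2h$ for an isomorphism $h:V_y\to V_z$, which is unique up to a scalar. The conditions on $Z_3$ and $Z_4$ show that $g_1$ preserves $F$ and $F^\flat$, and that $g_2$ is given by the restrictions of $g_1$. By \eqref{isom}, $h$ comes up to a scalar from a unique isomorphism $y\to z$, and this isomorphism induces $\varphi$.
\end{proof}

To treat arbitrary gerbes, we recall some structure theory. Let $G$ be a group scheme of finite type over a field.
\begin{itemize}
\item There is a smallest normal subgroup $B$ with $G/B$ affine. It is smooth, connected and central in $G^0$, and its formation commutes with field extensions (\cite{Br17}, Theorem 1).
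\item The group $B$ is an extension of an abelian variety $A$ by a smooth connected affine group $B_0$. This is Chevalley's theorem in characteristic zero, and in positive characteristic $B$ is semi-abelian (\cite{Br09}, section 2). We write $q:B\to A$ for the projection.
\item There is an affine normal subgroup $G_1$ with $G/G_1$ proper (\cite{Br17}, Theorem 2).
\item If $G_2$ is a normal subgroup with $G/G_2$ finite, then $G=G_2\cdot\Phi$ for a finite subgroup scheme $\Phi$ (\cite{Br15}, Theorem 1.1).
\end{itemize}
The conjugation action of $G$ on $B$ factors through the \'etale group $G/G^0$, and it preserves $B_0$. The map $q:B\to A$ is canonical and compatible with field extensions. So if $G=\Aut(x)$ for an object $x$ of a gerbe $\cG$, these data descend to $\cG$. In particular, $A$ defines an abelian scheme $\cA$ over $\cG$. Since $B$ acts trivially on $A$, it acts on the fiber at $x$ of any $\cA$-torsor over $\cG$ by translations.

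\begin{lemma}\label{lem torsor}
There exist an integer $n\geq3$ and an $\cA$-torsor $\cP\to\cG$ such that $B$ acts on $\cP_x$ through the homomorphism $nq$. The stack $\cP$ is an affine gerbe over $K$.
\end{lemma}

\begin{proof}
Let $x\in\cG(K')$ with $K'/K$ finite separable, and let $G:=\Aut(x)$. The group $G/(B\cdot G_1)$ is affine and proper, hence finite. So $G=B\cdot G_1\cdot\Phi$ with $\Phi$ finite. The subgroup $H:=G_1\cdot\Phi$ is affine. It contains $B_0$, because a smooth connected affine group maps trivially to a proper group.

The image $\Psi$ of $B\cap H$ in $A$ is affine and proper, hence killed by some integer $m\geq1$. It is stable under $G=B\cdot H$. Thus $G/H$ is a $G$-equivariant torsor under $A/\Psi$, on which $B$ acts through $q$. Push it forward along the isogeny $A/\Psi\to A$ induced by multiplication by $m$. We obtain an $\cA$-torsor over $\cG_{K'}$ on which $B$ acts through $mq$.

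Let $\cP$ be three times the corestriction of this torsor along the finite \'etale map $\cG_{K'}\to\cG$. The homomorphism $B\to A$ attached to a torsor is additive in the torsor, and over a separable closure the corestriction is the sum of the conjugates. So $B$ acts on $\cP_x$ through $nq$, with $n:=3m[K':K]$.

In particular $G$ acts transitively on $\cP_x$, so $\cP$ is a gerbe over $K$. The stabilizer of a geometric point is an extension of $G/B$ by $\ker(nq)$. Both groups are affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm murphy}(iii)]
Let $\cP$ be as in Lemma \ref{lem torsor}, and let $f:X\to\cP$ be the family of rational varieties that part (ii) attaches to the affine gerbe $\cP$. We regard $X$ as a family over $\cG$. The morphism $f$ is projective, and torsors under abelian varieties over a field are projective. So the fibers of $X\to\cG$ are smooth projective varieties.

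The sheaf $\Pic_{X/\cG}/\Pic^\tau_{X/\cG}$ is \'etale over $\cG$, with finitely generated stalk. Hence the semilinear automorphisms of an object of $\cG(\overline K)$ act on this stalk through a finite group. Summing over the orbit of an ample class gives a polarization $\lambda$ of $X$ over $\cG$.

Let $y,z$ be objects of $\cG$ over a $K_0$-scheme $T$, and let $\varphi:X_y\to X_z$ be an isomorphism preserving $\lambda$. A rational variety has no non-constant morphism to an abelian variety, and $f_*\cO=\cO$ universally. So $\varphi$ descends to an isomorphism $\overline\varphi:\cP_y\to\cP_z$. We can then view $\varphi$ as an isomorphism between the pullbacks of $X\to\cP$ along two morphisms $\cP_y\to\cP$. By part (ii), it comes from a unique isomorphism between these two objects of $\cP$.

An object of $\cP$ is an object of $\cG$ together with a point of its fiber in $\cP$. So we have obtained a unique $T$-morphism
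\[
\gamma:\cP_y\longrightarrow\Isom(y,z)\qquad\text{with}\qquad\overline\varphi(p)=\gamma(p)\cdot p ,
\]
such that $\varphi$ is induced by $\gamma(p)$ on the fiber over $p$. It remains to show that $\gamma$ is constant, that is, factors through $T$.

This can be checked fppf locally on $T$. We may therefore assume that $y=z$ is the pullback of $x$ and that $\cP_y=A_T$. Composing $\varphi$ with $\gamma(0)^{-1}$, we may also assume that $\gamma:A_T\to G_T$ satisfies $\gamma(0)=1$. Since $G/B$ is affine, $\gamma$ takes values in $B_T$. The morphism $\varepsilon:=q\circ\gamma$ fixes the origin, so it is an endomorphism of $A_T$. By Lemma \ref{lem torsor},
\[
\overline\varphi=\mathrm{id}+n\varepsilon .
\]

Let $e$ be the relative dimension of $f$, and consider a geometric fiber over $T$. There $\overline\varphi$ preserves the divisor class $f_*(\lambda^{e+1})$ on $A$. This class has positive degree on every curve, so it is ample. An automorphism of a polarized abelian variety that is congruent to the identity modulo $n\geq3$ is trivial (\cite{Mum}, \S21). Hence $\varepsilon$ vanishes on all geometric fibers, and $\varepsilon=0$ by rigidity. So $\gamma$ takes values in the affine group $B_0$, and it is constant.
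\end{proof}

\end{document}
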